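# A short proof of the phase transition for parking on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Hénard located the phase transition for parking on critical Galton–Watson trees with general offspring and arrival laws of finite variance. We give a short, elementary proof of their whole theorem under the same hypotheses. For the unconditioned tree we use Taylor's formula and the intermediate value theorem. For the tree conditioned to have $n$ vertices, the only asymptotic result on trees that we use is the classical $n^{-3/2}$ law for the total size. The proof also improves the bound on the critical flux from $o(n)$ to $o(\sqrt n)$.

## 1. The theorem

A *tree* $t$ means a finite rooted plane tree with a number $\ell_v\in\{0,1,2,\dots\}$ of cars arriving at each vertex $v$. There are countably many trees. We write $|t|$ for the number of vertices, $d_v$ for the number of children of $v$, and $t_v$ for the subtree formed by $v$ and its descendants.

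Each vertex has room for one car. Each car drives towards the root and parks at the first free vertex, or leaves the tree if it finds none. Let $X(t)$ be the number of cars that visit the root, and let the *flux* $\varphi(t)$ be the number that leave. If the root receives $\ell$ cars and its children have subtrees $t_1,\dots,t_d$, then

$$
X(t)=\ell+\sum_{i=1}^d\varphi(t_i),\qquad \varphi(t)=\max(X(t)-1,\,0). \tag{1}
$$

A vertex $v$ ends up occupied exactly when $X(t_v)\ge1$.

Let $\mu$ be an arrival law with mean $m\in(0,1]$ and variance $\sigma^2<\infty$. Let $\nu$ be an aperiodic offspring law with mean $1$ and variance $\Sigma^2<\infty$. Assume $\mu,\nu\ne\delta_1$; in particular $\Sigma^2>0$ and $\nu_0>0$. The Galton–Watson tree $T$ with independent arrivals is almost surely finite, and has law

$$
\mathbb P(T=t)=\prod_{v\in t}\nu_{d_v}\,\mu_{\ell_v}.
$$

For large $n$, let $T_n$ be $T$ conditioned on $|T|=n$. Put

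$$
F=\varphi(T),\qquad c=m-\mathbb P(\text{the root of }T\text{ is occupied}),
$$

$$
\beta=\sigma^2+m^2-m=\sum_k k(k-1)\mu_k,\qquad \Theta=(1-m)^2-\Sigma^2\beta .
$$

**Theorem.**

- **(a)** If $\Theta>0$, then $\Sigma^2\,\mathbb EF+m-1=-\sqrt\Theta$ and $c=0$. The flux $\varphi(T_n)$ converges in distribution to a finite random variable.
- **(b)** If $\Theta=0$, then $\Sigma^2\,\mathbb EF+m-1=0$ and $c=0$. In probability, $\varphi(T_n)\to\infty$ and $\varphi(T_n)/\sqrt n\to0$.
- **(c)** If $\Theta<0$, then $\mathbb EF=\infty$ and $0<c<m$. In probability, $\varphi(T_n)/n\to c$.

This is Theorem 1 of Curien and Hénard [6], except that their version of (b) has $n$ in place of $\sqrt n$.

We use the law of large numbers, Hoeffding's inequality, and two other classical facts. The first is that a random walk whose steps have mean zero and are not identically zero is almost surely unbounded above [7, §XII.2]. The second is the size estimate [12, §2.1]

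$$
p_n:=\mathbb P(|T|=n)\sim (2\pi\Sigma^2)^{-1/2}\,n^{-3/2}. \tag{2}
$$

The letter $C$ denotes constants that depend only on $\nu$ and may change from line to line.

## 2. Earlier proofs and what is new

Lackner and Panholzer [13] found the transition on Cayley trees, and Jones [9] studied a binary model. Goldschmidt and Przykucki [8] treated Poisson arrivals with Poisson offspring, and Chen and Goldschmidt [2] treated Poisson arrivals with geometric offspring. Both [8] and [2] solve a generating function equation explicitly and select the right branch by continuity. They pass to conditioned trees through monotone couplings specific to those two families. The general criterion was conjectured in [8] from a formal variance computation.

Curien and Hénard [6] proved the general theorem. Contat [3] adapted their proof to degree-dependent arrivals, and then used the generating function equation to obtain exponential tails. In [4], Contat gave a different proof, through a coupling with a frozen configuration model, that $\varphi(T_n)/n$ has a positive limit exactly when $\Theta<0$. That statement does not include the mean flux or the subcritical limit law. To our knowledge, the argument of [6] is the simplest existing proof of the whole theorem.

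Two new arguments replace its two main parts.

1. **The unconditioned tree.** In [6] the cars arrive in continuous time. A spinal decomposition and random walk hitting times give a differential equation for the mean flux. A truncation and a differential inequality exclude early blow-up, and a second spinal computation determines when $c=0$. We obtain both $\mathbb EF$ and the sign of $c$ from one Taylor formula. The key observation is that the graph of the generating function of $F$ cannot cross a certain straight line, so its equation need not be solved (Section 3).

2. **The conditioned tree.** The difficulty is to exclude cars that reach the root from far away. In [6] the tree is cut into three pieces, which are controlled using a local limit theorem for the height of a random vertex and scaling limit results. We show by a first-moment count that $\mathbb EF<\infty$ already gives the required control (Lemma 4). The same lemma gives the $o(\sqrt n)$ bound. This bound appears to be new at this level of generality; for Cayley trees the exact order $n^{1/3}$ is known [5].

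The remaining ideas are known, and we include their short proofs. Proposition 2 is Lemma 2 of [6]. It rests on the fringe subtree law of Aldous [1], which we prove by counting words, as in [3]. The blocks of Section 5 are those of the size-biased tree [11, 14], and the associated random walk is used in [6, 8]. Lemma 3 is a variant of a result of Kersting [10, Theorem 5].

## 3. The unconditioned tree

Define

$$
Q(u)=\Sigma^2u^2-2(1-m)u+\beta .
$$

This polynomial has real roots exactly when $\Theta\ge0$. The smaller root is then $a=(1-m-\sqrt\Theta)/\Sigma^2$.

**Proposition 1.** *If $\Theta\ge0$, then $\mathbb EF=a$ and $c=0$. If $\Theta<0$, then $\mathbb EF=\infty$ and $c>0$.*

*Proof.* Let $f$, $g$, $h$ be the probability generating functions of $F$, $\nu$, $\mu$, respectively, and write $X=X(T)$. By (1),

$$
\mathbb E s^X=h(s)\,g(f(s)),\qquad s\cdot s^F=s^X-(1-s)\mathbf 1_{\{X=0\}} .
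$$

Take expectations in the second identity and use $\mathbb P(X=0)=1-m+c$. This gives

$$
K(s,f(s))=c\,(1-s),\qquad\text{where}\quad K(s,y)=h(s)g(y)-sy-(1-m)(1-s). \tag{3}
$$

The function $K$ and its gradient vanish at $(1,1)$. Its second derivatives

$$
K_{yy}=h(s)g''(y),\qquad K_{sy}=h'(s)g'(y)-1,\qquad K_{ss}=h''(s)g(y)
$$

are continuous on $[0,1]^2$ and nondecreasing in each variable. At $(1,1)$ they equal $\Sigma^2$, $m-1$ and $\beta$.

Let $s\in[0,1)$ and $y=1-u(1-s)\in[0,1]$. Taylor's formula gives a point $\xi$ on the open segment from $(s,y)$ to $(1,1)$ such that

$$
\frac{2K(s,y)}{(1-s)^2}=K_{yy}(\xi)\,u^2+2K_{sy}(\xi)\,u+K_{ss}(\xi). \tag{4}
$$

*Step 1: a dichotomy.* Take $y=f(s)$ in (4) and let $s\uparrow1$. The left side is $2c/(1-s)$. On the right, $u=(1-f(s))/(1-s)\to\mathbb EF$, and $\xi\to(1,1)$ because $F$ is almost surely finite. So the right side tends to $Q(\mathbb EF)$ if $\mathbb EF<\infty$, and to $+\infty$ otherwise. Hence one of the following holds:

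- $\mathbb EF$ is a finite root of $Q$, and $c=0$;
- $\mathbb EF=\infty$, and $c>0$.

This settles the case $\Theta<0$. It also shows that $c\ge0$ in all cases.

*Step 2: a barrier.* Let $\Theta\ge0$. By Step 1, it suffices to prove $\mathbb EF\le a$. If $\beta=0$, no vertex receives more than one car, so $F=0=a$. Assume $\beta>0$. Since $m\le1$, we then have $a>0$.

Consider the line $\lambda(s)=1-a(1-s)$, which corresponds to $u=a$ in (4). The three second derivatives at $\xi$ are at most their values at $(1,1)$. For $K_{yy}$ the inequality is strict, because $h<1$ on $[0,1)$. So the right side of (4) is strictly less than $Q(a)=0$. Together with (3) and $c\ge0$, this gives

$$
K(s,\lambda(s))<0\le K(s,f(s))\qquad\text{whenever } s\in[0,1)\text{ and }\lambda(s)\ge0. \tag{5}
$$

Since $f\ge0$, it follows that $f(s)\ne\lambda(s)$ for every $s\in[0,1)$.

The function $K(0,y)=\mu_0\,g(y)-(1-m)$ is nondecreasing in $y$, so (5) rules out $f(0)\le\lambda(0)$. By the intermediate value theorem, $f>\lambda$ on all of $[0,1)$. That is, $(1-f(s))/(1-s)<a$. Letting $s\uparrow1$ gives $\mathbb EF\le a$. $\square$

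Note that $-\Theta$ is the Hessian determinant of $K$ at $(1,1)$. This explains why the threshold involves only the first two moments of $\mu$ and $\nu$.

## 4. The law of large numbers

**Proposition 2.** *In all three regimes, $\varphi(T_n)/n\to c$ in probability.*

*Proof.* Every car either parks or leaves, so

$$
\varphi(T_n)=\sum_{v\in T_n}\ell_v-\#\{v\in T_n: X((T_n)_v)\ge1\}.
$$

The first term is a sum of $n$ independent variables with law $\mu$. It therefore suffices to show that, for every set $A$ of trees,

$$
\frac1n\,\#\{v\in T_n:(T_n)_v\in A\}\longrightarrow\mathbb P(T\in A)\quad\text{in probability}. \tag{6}
$$

Encode a tree by the word that lists the pairs $(d_v,\ell_v)$ in depth-first order. The vertices whose subtree equals a given $t$ correspond exactly to the occurrences of the word of $t$ as a consecutive subword. The word of $T_n$ consists of $n$ independent letters with law $\nu\otimes\mu$, conditioned to encode a tree. This event has probability $p_n$.

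Before conditioning, the word of $t$ occurs at each of the $n-|t|+1$ possible positions with probability $\mathbb P(T=t)$. These events are independent within each residue class of positions modulo $|t|$. By Hoeffding's inequality, the number of occurrences differs from $n\,\mathbb P(T=t)$ by more than $\varepsilon n$ with exponentially small probability. By (2), this probability still tends to $0$ after division by $p_n$.

This proves (6) for finite $A$. For general $A$, apply the finite case to a subset of $A$ and a subset of its complement that together carry all but $\varepsilon$ of the law of $T$. $\square$

The root of $T$ is occupied with probability at least $1-\mu_0>0$, so $c<m$. Propositions 1 and 2 thus prove (c), as well as the statements about $\mathbb EF$ and $c$ in (a) and (b).

## 5. The conditioned tree when $\Theta\ge0$

From now on $\Theta\ge0$, so $\mathbb EF<\infty$.

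### Blocks

A *block* $b$ consists of a root with $\ell\ge0$ cars and $d\ge1$ ordered places for children. One place is an empty slot, and the others carry trees $t_1,\dots,t_{d-1}$. Define its weight, size and surplus by

$$
w(b)=\nu_d\,\mu_\ell\prod_{i=1}^{d-1}\mathbb P(T=t_i),\qquad R(b)=1+\sum_{i=1}^{d-1}|t_i|,\qquad Z(b)=\ell-1+\sum_{i=1}^{d-1}\varphi(t_i).
$$

There are $d$ choices for the slot, so the weights sum to $\sum_d d\nu_d=1$. Let $B_1,B_2,\dots$ be independent blocks with law $w$. For $j\ge0$, put

$$
S_j=\sum_{i=1}^jR(B_i),\qquad W_j=\sum_{i=1}^jZ(B_i),\qquad M_j=\max_{0\le i\le j}W_i .
$$

A random block carries on average $\sum_d d(d-1)\nu_d=\Sigma^2$ independent copies of $T$. By Proposition 1,

$$
\mathbb EW_1=m-1+\Sigma^2\,\mathbb EF=-\sqrt\Theta. \tag{7}
$$

Write $b_1\cdots b_jt$ for the tree obtained by placing each $b_{i+1}$ in the slot of $b_i$, and the tree $t$ in the slot of $b_j$. For $j=0$ this is $t$ itself. Marking the root of $t$ gives a bijection from tuples $(b_1,\dots,b_j,t)$ to trees with a marked vertex at height $j$. The product formula for the law of $T$ gives

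$$
\mathbb P(T=b_1\cdots b_jt)=w(b_1)\cdots w(b_j)\,\mathbb P(T=t). \tag{8}
$$

For large $n$, define a random tree $U_{n,j}$ conditionally on the blocks. If $S_j<n/2$, it has the law of $T_{n-S_j}$. Otherwise it is a single vertex with no car. Put

$$
T_{n,j}=B_1\cdots B_j\,U_{n,j}.
$$

By (1), $\varphi(bt)=\max(0,\,Z(b)+\varphi(t))$. Iterating this gives

$$
\varphi(T_{n,j})=\max\bigl(M_j,\;W_j+\varphi(U_{n,j})\bigr). \tag{9}
$$

We now show that $T_{n,j}$ approximates $T_n$, and that $\varphi(U_{n,j})$ is small compared with $j$ for a suitable $j$.

**Lemma 3.** *If $j=j(n)=o(\sqrt n)$, then the total variation distance between the laws of $T_{n,j}$ and $T_n$ tends to $0$.*

*Proof.* By (2), $\mathbb E\min(|T|,n)\le C\sqrt n$. Since $x\mapsto\min(x,n)$ is subadditive,

$$
\mathbb E\min(S_j,n)\le j\,\bigl(1+\Sigma^2C\sqrt n\bigr)=o(n).
$$

By Markov's inequality, $\mathbb P(S_j\ge n/2)\to0$.

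A tree $t$ of size $n$ has at most one vertex at height $j$ whose subtree has more than $n/2$ vertices. If it has none, then $\mathbb P(T_{n,j}=t,\ S_j<n/2)=0$. If it has one, with subtree of size $k$, then (8) gives

$$
\mathbb P(T_{n,j}=t,\ S_j<n/2)=\frac{\mathbb P(T=t)}{p_k}=\frac{p_n}{p_k}\,\mathbb P(T_n=t).
$$

By (2), $p_n/p_k\le1+o(1)$ uniformly for $n/2<k\le n$. Summing over $t$ gives $\mathbb P(T_{n,j}\in A)\le\mathbb P(T_n\in A)+o(1)$, uniformly over sets $A$ of trees. The reverse inequality follows by taking complements. $\square$

**Lemma 4.** *There is a sequence $j=j(n)\to\infty$ such that $j=o(\sqrt n)$ and $\mathbb E\varphi(U_{n,j})=o(j)$.*

*Proof.* Let $q_r=\sum_{j\ge0}\mathbb P(S_j=r)$. Sum (8) over all $j\ge0$, all sequences of $j$ blocks of total size $r$, and all one-vertex trees $t$. The right sides add up to $q_r\nu_0$. On the left, each tree of size $r+1$ appears once for each of its leaves. So $q_r\nu_0\le(r+1)p_{r+1}$, and (2) gives $q_r\le C/\sqrt{r+1}$. Hence, for every $r\ge0$,

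$$
\sum_{j\ge0}(j+1)\,\mathbb P(S_j=r)=\sum_{i,i'\ge0}\mathbb P(S_{i+i'}=r)=\sum_{k=0}^r q_k\,q_{r-k}\le C. \tag{10}
$$

Put $\eta_n=\mathbb E\bigl[F\,\mathbf 1_{\{|T|>n/2\}}\bigr]+1/n$. This tends to $0$ because $\mathbb EF<\infty$. By the definition of $U_{n,j}$, then (10), then (2),

$$
\begin{aligned}
\sum_{j\ge0} j\;\mathbb E\varphi(U_{n,j})
&=\sum_{n/2<k\le n}\mathbb E\varphi(T_k)\sum_{j\ge0} j\;\mathbb P(S_j=n-k)\\
&\le C\sum_{n/2<k\le n}\frac{\mathbb E\bigl[F\,\mathbf 1_{\{|T|=k\}}\bigr]}{p_k}
\;\le\; C\,n^{3/2}\eta_n .
\end{aligned}
$$

Let $J=\lceil\eta_n^{1/4}\sqrt n\,\rceil$, so that $J\ge n^{1/4}$ and $J=o(\sqrt n)$. Choose the integer $j\in[J,2J]$ that minimises $\mathbb E\varphi(U_{n,j})/j$. The sum on the left is at least $J^3$ times this minimum. Therefore

$$
\frac{\mathbb E\varphi(U_{n,j})}{j}\le\frac{C\,n^{3/2}\eta_n}{J^3}\le C\,\eta_n^{1/4}\longrightarrow0. \qquad\square
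$$

### End of the proof of the theorem

Take $j=j(n)$ from Lemma 4. By Lemma 3, it suffices to prove the remaining statements with $T_{n,j}$ in place of $T_n$. By (7), the law of large numbers and Lemma 4,

$$
\frac{W_j+\varphi(U_{n,j})}{j}\longrightarrow-\sqrt\Theta\quad\text{in probability}. \tag{11}
$$

**Case $\Theta>0$.** By (11), the second entry of the maximum in (9) is negative with probability tending to $1$. On that event $\varphi(T_{n,j})=M_j$. The walk $W$ has negative drift, so $M_j$ increases to the almost surely finite limit $\sup_{i\ge0}W_i$. Hence $\varphi(T_n)$ converges in distribution to $\sup_{i\ge0}W_i$. This proves (a).

**Case $\Theta=0$.** Here $\beta>0$, since $\beta=\Theta=0$ would force $\mu=\delta_1$. So $\mathbb P(W_1\ge1)\ge\sum_{k\ge2}\mu_k>0$. The steps of $W$ thus have mean zero and are not identically zero. By (9), $\varphi(T_{n,j})\ge M_j\to\infty$ almost surely.

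The strong law of large numbers also gives $M_j/j\to0$ almost surely. By (9) and (11), $\varphi(T_{n,j})/j\to0$ in probability. Since $j=o(\sqrt n)$, this proves (b). $\blacksquare$
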